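\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title{Knotted nodal solutions for the quadratic Choquard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Choquard equation; solutions without symmetry; knot energy; Lyapunov--Schmidt reduction.}

\begin{document}

\begin{abstract}
We prove that for every fixed and sufficiently small order $\alpha$ of the Riesz potential $I_\alpha$, the equation
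\[
-\Delta u+u=(I_\alpha*u^2)\,u\quad\text{in }\R^3
\]
has finite action nodal solutions of every knot type. They are closed chains of bumps with alternating signs. It follows that the equation has infinitely many solutions without any symmetry, and that the number of noncongruent solutions with action at most $E$ grows faster than any power of $E$. The proof is a reduction, uniform in the number of bumps, in which the shape of the chain is governed by a knot energy of O'Hara.
\end{abstract}

\maketitle

\section{Introduction}

We consider sign-changing solutions of the quadratic Choquard equation in three-dimensional space,
\begin{equation}\label{C}\tag{$\mathcal C$}
-\Delta u+u=(I_\alpha*u^2)\,u\quad\text{in }\R^3,
\end{equation}
where $\alpha\in(0,3)$ and
\[
I_\alpha(x)=\frac{A_\alpha}{|x|^{3-\alpha}},\qquad
A_\alpha=\frac{\Gamma(\frac{3-\alpha}2)}{\Gamma(\frac\alpha2)\pi^{3/2}2^\alpha}.
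\]
The case $\alpha=2$ is Pekar's model of the polaron, also called the Schr\"odinger--Newton equation; see the survey \cite{MVS17}. By a solution we mean a critical point in $H^1(\R^3)$ of the action
\[
\cA(u)=\frac12\int_{\R^3}|\nabla u|^2+u^2-\frac14\int_{\R^3}(I_\alpha*u^2)\,u^2 .
\]

Positive solutions are radial and unique up to translations. This goes back to \cite{Lieb,MaZhao} for $\alpha=2$, and has recently been proved for all $\alpha$ \cite{FLZ} (see also \cite{XZZ}). Nodal solutions have mostly been obtained by imposing a symmetry. There are radial ones \cite{Lions}, equivariant ones \cite{CCS,ClappSalazar}, odd ones \cite{GVS} and saddle solutions \cite{XiaWang,Xia}.

Ghimenti, Moroz and Van Schaftingen \cite{GMVS}, following \cite{GVS}, constructed a least action nodal solution of \eqref{C} without imposing any symmetry. It exists because parts of opposite sign repel each other at short range, while the Riesz potential attracts them at long range. Ruiz and Van Schaftingen \cite{RVS} then showed that for small $\alpha$ this solution consists of two bumps and is nevertheless odd. To our knowledge, no solution of \eqref{C} has been shown to be free of symmetries, for any $\alpha$.

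For the local equation $-\Delta u+u=|u|^{q-2}u$, the same question was answered in the plane by Ao, Musso, Pacard and Wei \cite{AMPW}. Building on \cite{MPW}, they placed many bumps along a suitably balanced planar network of segments.

The aim of this work is to show that the mechanism of \cite{GMVS} produces three-dimensional structures of arbitrary topological complexity. Let $Q$ be the positive radial solution in $H^1(\R^3)$ of $-\Delta Q+Q=Q^3$.

\begin{theorem}\label{thmKnot}
For every $\varepsilon>0$ there exists $\alpha_0>0$ such that for every $\alpha\in(0,\alpha_0)$ there are numbers $d>0$ and $c_*>0$ with the following property. For every tame knot type $K$ and every sufficiently large even integer $n$, there exist a solution $u$ of \eqref{C} and an embedded closed polygon of knot type $K$, with vertices $(x_j)_{j\in\Z/n\Z}$, such that
\[
\Bigl\|u-\sum_{j}(-1)^jQ(\cdot-x_j)\Bigr\|_{L^\infty(\R^3)}\le\varepsilon
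\qquad\text{and}\qquad|\cA(u)-nc_*|\le\varepsilon .
\]
The distance between consecutive vertices lies in $[d-\varepsilon,d+\varepsilon]$, any other two vertices are at distance at least $1.9\,d$, and $d/\log(1/\alpha)\to1$ as $\alpha\to0$.
\end{theorem}

The threshold $\alpha_0$ does not depend on the knot, so one and the same equation realises all knot types. Call two solutions $u,\tilde u$ \emph{congruent} if $\tilde u=\pm u\circ g$ for an isometry $g$ of $\R^3$.

\begin{theorem}\label{thmAsym}
For every sufficiently small $\alpha>0$, equation \eqref{C} has infinitely many pairwise noncongruent solutions $u$ such that the only isometry $g$ of $\R^3$ with $u\circ g=\pm u$ is the identity.
\end{theorem}

\begin{theorem}\label{thmCount}
For every sufficiently small $\alpha>0$ there is $c>0$ such that, for all large $E$, equation \eqref{C} has at least $\exp(cE^{1/100})$ pairwise noncongruent solutions with action at most $E$.
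\end{theorem}

We have not optimised the exponent $1/100$, and we do not compute $\alpha_0$. The Newtonian case $\alpha=2$ is not covered, and we do not address whether least action nodal solutions are odd for all $\alpha$.

The idea of the proof is as follows. At a suitable spacing $d$, a straight chain of alternating bumps carries no stress. Bending it brings distant bumps closer together, and lowers the action by a multiple of a discrete version of O'Hara's energy \cite{OHara}
\[
\iint\frac1{|\gamma(s)-\gamma(s')|^{3-\alpha}}-\frac1{\dist(s,s')^{3-\alpha}}\,ds\,ds'.
\]
For $\alpha\le1$ this energy blows up at self-intersections. We therefore look for a critical point that is a minimum with respect to the edge lengths and a maximum with respect to the shape, within a knot class. In contrast with \cite{AMPW}, neither a balanced configuration nor its nondegeneracy has to be known beforehand.

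We use the Lyapunov--Schmidt method in the tradition of \cite{FW}; periodic chains were used as building blocks in \cite{Malchiodi}. The difficulty is that for fixed $\alpha$ the action is of order $n$, whereas its part that depends on the shape tends to $0$. Every error must be quadratic in the deviation from a straight chain, with constants independent of $n$ and of the knot.

In section~\ref{secChain} we construct the straight chain, and in section~\ref{secPolygons} we study polygons with small knot energy. The action of a closed chain is expanded in section~\ref{secAction}, and the reduction is performed in section~\ref{secReduction}. The theorems are proved in section~\ref{secProof}.

\section{The straight chain}\label{secChain}

We put $\mu=3-\alpha$ and $\jp z=1+|z|$, and write $\|\cdot\|$ for the norm of $H^1(\R^3)$. Throughout, $\alpha<1/10$ is small and $n$ is large depending on $\alpha$. The positive constants $C$, $c$ depend neither on $\alpha$, nor on $n$, nor on the polygon.

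The function $Q$ is radially decreasing, and $Q$ and its derivatives are $O(e^{-|x|})$. The kernel of $-\Delta+1-3Q^2$ is spanned by $\partial_1Q,\partial_2Q,\partial_3Q$ \cite{Kwong,Weinstein}. The radial function $G=Q^3*Q$ satisfies $-\Delta G+G=O(e^{-2|x|})$, so that for some $g_0>0$
\begin{equation}\label{eqG}
(-1)^mG^{(m)}(r)=(g_0+o(1))\,e^{-r}/r\quad\text{as }r\to\infty,\qquad m=0,1,2.
\end{equation}
Define the large number $d_0$ by $e^{-d_0}=\alpha d_0^{-3}$. The spacing $d$ will be chosen in $[d_0-\Lambda,d_0+\Lambda]$, where $\Lambda$ is an absolute constant fixed in proposition~\ref{propAction}.

Let $J=I_\alpha-\delta_0$. Since $4\pi A_\alpha=\alpha+O(\alpha^2)$, we have
\begin{equation}\label{eqJsplit}
J*f(x)=A_\alpha\int_{|z|<1}\frac{f(x-z)-f(x)}{|z|^\mu}\,dz+O(\alpha)f(x)+A_\alpha\int_{|z|>1}\frac{f(x-z)}{|z|^\mu}\,dz .
\end{equation}
Suppose that $f$ and its derivatives of order at most $m+1$ are bounded by $e^{-|x|/50}$. Using \eqref{eqJsplit} for the part of $f$ outside $B(0,|x|/2)$, and differentiating the kernel for the other part, we get
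\begin{align}
|\nabla^m(J*f)(x)|&\le C\alpha\jp x^{-\mu-m},\label{eqJ1}\\
\Bigl|\nabla^m\Bigl(J*f-I_\alpha\int f\Bigr)(x)\Bigr|&\le C\alpha|x|^{-\mu-m-1}\qquad\text{if }|x|\ge1.\label{eqJ2}
\end{align}

Fix a unit vector $t_*$. Let $X$ be the space of $C^4$ functions that are invariant under the orthogonal maps preserving the line $\R t_*$, and for which
\[
\|f\|_X=\sup_{x}e^{0.99|x|}\sum_{m\le4}|\nabla^mf(x)|<\infty .
\]
For $t\in S^2$, we denote by $f(\cdot\,;t)$ the rotated copy of $f\in X$ with axis $t$. If $f,\tilde f$ lie in a bounded subset of $X$, then the product $f(x-p;t)\tilde f(x-p';t')$ and its derivatives of order at most $4$ in $(x,p,p',t,t')$ are bounded by
\begin{equation}\label{eqPair}
Ce^{-0.95|p-p'|}\,e^{-0.03|x-p|}.
\end{equation}
We shall combine this with the inequality
\begin{equation}\label{eqSmall}
d^{6}e^{-0.95d|z|}\le C\alpha^{0.9}\jp z^{-6}\qquad\text{if }|z|\ge0.98 .
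\end{equation}

Given a family of functions $(U_j)$, we set
\begin{equation}\label{eqP}
P_i=\sum_{k\ne i}U_iU_k+\sum_{k\ne l}U_kU_l+\sum_{k,l}J*(U_kU_l).
\end{equation}
If the family is finite and $v=\sum_jU_j$, expanding the cubic term gives
\begin{equation}\label{eqSplit}
(I_\alpha*v^2)\,v=\sum_i(U_i^2+P_i)\,U_i .
\end{equation}
For $U\in X$, let $\bar P$ be the function $P_0$ associated with the \emph{straight chain} $U_j=(-1)^jU(\cdot-jd\,t_*)$, $j\in\Z$.

\begin{proposition}\label{propChain}
There exists $U\in X$ such that
\[
-\Delta U+U=U^3+\bar PU\qquad\text{and}\qquad\|U-Q\|_X+\|\bar P\|_{C^3(\R^3)}\le C\alpha^{0.9}.
\]
It depends continuously on $d$ in $C^3_{\mathrm{loc}}(\R^3)$.
\end{proposition}

\begin{proof}
By \eqref{eqJ1}, \eqref{eqPair} and \eqref{eqSmall}, $U\mapsto\bar P$ is a quadratic map from $X$ to $C^3(\R^3)$ of norm at most $C\alpha^{0.9}$, and $\bar P$ has the symmetries of $U$. The operator $(1-\Delta)^{-1}$ gains one derivative in the spaces with weight $e^{0.99|x|}$. Hence $\psi\mapsto\psi-3(1-\Delta)^{-1}(Q^2\psi)$ is a compact perturbation of the identity of $X$. It is injective because the elements of $X$ are even, and so it is invertible. The equation for $\psi=U-Q$ is
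\[
\psi-3(1-\Delta)^{-1}(Q^2\psi)=(1-\Delta)^{-1}\bigl(3Q\psi^2+\psi^3+\bar P\,(Q+\psi)\bigr),
\]
and it is solved by contraction in a ball of radius $C\alpha^{0.9}$. The continuity in $d$ follows from the uniqueness of the fixed point and the Arzel\`a--Ascoli theorem.
\end{proof}

\section{Polygons with small knot energy}\label{secPolygons}

Let $n$ be even and let $y=(y_j)_{j\in\Z/n\Z}$ be distinct points of $\R^3$. We write the edges as
\[
y_{e+1}-y_e=(1+s_e)\,t_e,\qquad|t_e|=1 .
\]
Let $r_{jk}$ be the cyclic distance between the indices $j$ and $k$. Let $[j,k]$ be the set of the $r_{jk}$ edges of the shorter arc from $j$ to $k$, taking the forward arc if $r_{jk}=n/2$. Put $L_{jk}=\sum_{e\in[j,k]}(1+s_e)$ and
\[
\cE=\sum_{j\ne k}\Bigl(\frac1{|y_j-y_k|^\mu}-\frac1{L_{jk}^\mu}\Bigr),\qquad
S=d\sum_es_e^2,\qquad\cX=\cE+S+n^{2-\mu}.
\]
Every term of $\cE$ is nonnegative. We say that $y$ is \emph{admissible} if $\cX<n^{-3/4}$. For $j\ne k$ we define
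\[
w_{jk}=|y_j-y_k|^{-\mu}+r_{jk}^{-\mu},\qquad
\Theta_{jk}^2=|t_k-t_j|^2+\frac1{r_{jk}}\sum_{e\in[j,k]}\bigl(|t_e-t_j|^2+ds_e^2\bigr),
\]
and we set $w_{jj}=1$, $\Theta_{jj}=0$. The number $\Theta_{jk}$ measures how far the arc is from being straight. Indeed, with the sign given by the direction of the arc,
\begin{equation}\label{eqChord}
|y_k-y_j\mp r_{jk}t_j|\le Cr_{jk}\Theta_{jk}.
\end{equation}

The second and third assertions below are discrete forms of arguments of Blatt \cite{Blatt} and of O'Hara \cite{OHara}, respectively.

\begin{proposition}\label{propGeometry}
Let $y$ be admissible. Then:
\begin{enumerate}
\item[(i)] the polygon is embedded, and $|y_j-y_k|\ge0.99\min(r_{jk},2)$;
\item[(ii)] $\Theta_{jk}\le C$, $\sum_kw_{jk}\le C$ and $\sum_{j,k}w_{jk}\Theta_{jk}^2\le C\cX$;
\item[(iii)] if $|y_j-y_k|<r_{jk}/10$, then $|y_j-y_k|\ge c/\cX$ and $\Theta_{jk}\ge c$.
\end{enumerate}
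In particular the knot type is locally constant on the open set of admissible polygons.
\end{proposition}

\begin{proof}
We have $|s_e|\le n^{-3/8}$ and $|y_j-y_k|^{-\mu}\le L_{jk}^{-\mu}+n^{-3/4}$. This gives the lower bound in (i), and shows that $|t_{e+1}-t_e|$ is small. If two edges without a common vertex intersected, two of their endpoints would be at distance at most $1.1$, and hence consecutive. This is impossible, since three consecutive edges form an almost straight arc.

For (ii), note that $w_{jk}$ is at most $Cr_{jk}^{-\mu}$ plus a term of $\cE$. It therefore suffices to prove that $\sum r_{jk}^{-\mu}\Theta_{jk}^2\le C\cX$. We have
\[
L_{jk}^2-|y_j-y_k|^2=\frac12\sum_{e,f\in[j,k]}(1+s_e)(1+s_f)|t_e-t_f|^2,
\]
and so, by convexity of $z\mapsto z^{-\mu/2}$,
\[
\cE\ge c\sum_{j\ne k}r_{jk}^{-\mu-2}\sum_{e,f\in[j,k]}|t_e-t_f|^2 .
\]
Two edges at cyclic distance $r\le n/8$ lie in at least $r^2$ arcs with at most $3r$ edges. The pairs with $r>n/8$ contribute at most $Cn^{2-\mu}$ to the next sum. Thus
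\begin{equation}\label{eqBlatt}
\sum_{e\ne f}r_{ef}^{-\mu}|t_e-t_f|^2\le C\cX .
\end{equation}
Exchanging the order of summation in $\sum r_{jk}^{-\mu}\Theta_{jk}^2$ gives (ii).

For (iii), let $h=|y_j-y_k|$. There are at least $h^2$ pairs $(j',k')$ with $r_{jj'}\le h$ and $r_{kk'}\le h$. They satisfy $|y_{j'}-y_{k'}|\le3.1h$ and $L_{j'k'}\ge7h$. Hence $\cX\ge ch^{2-\mu}\ge c/h$. The bound on $\Theta_{jk}$ follows from \eqref{eqChord}.
\end{proof}

We next construct a vector field that amplifies the strains $s_e$ and keeps the polygon closed. From now on, a dot denotes the derivative along this field.

\begin{proposition}\label{propField}
There is a smooth vector field $y\mapsto\dot y$ on the admissible polygons, with $\sum_j\dot y_j=0$, such that $\dot s_e=\sqrt d\,s_e$ and $\dot t_e=\omega_e\times t_e$. Here the vectors $\omega_e$ satisfy $|\omega_e|\le1$, $|\omega_e-\omega_f|\le|t_e-t_f|$ and
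\begin{equation}\label{eqVelocity}
|\dot y_k-\dot y_j-\omega_j\times(y_k-y_j)|\le C\Theta_{jk}|y_k-y_j| .
\end{equation}
\end{proposition}

\begin{proof}
Take $\omega_e=t_e\times\xi$ with $\xi\in\R^3$. The polygon remains closed if and only if
\[
M\xi=-\sum_e\dot s_et_e,\qquad\text{where }M=\sum_e(1+s_e)(\mathrm{Id}-t_e\otimes t_e).
\]
Let $p$ be a unit vector. Since $\sum(1+s_e)\,p\cdot t_e=0$ and consecutive tangents are close, there is $e$ with $|p\cdot t_e|\le1/4$. By \eqref{eqBlatt}, $|t_{e+m}-t_e|^2\le Cm\cX$, so at least $c/\cX$ edges satisfy $|p\cdot t_f|\le1/2$. Hence $M\ge c/\cX$. This determines $\xi$, and $|\xi|\le C\cX\sqrt{n\cX}\le Cn^{-5/8}\le1$.

The vector in \eqref{eqVelocity} equals
\begin{equation}\label{eqRelative}
\pm\sum_{e\in[j,k]}\bigl(\dot s_et_e+(1+s_e)(\omega_e-\omega_j)\times t_e\bigr).
\end{equation}
Its norm is at most $Cr_{jk}\Theta_{jk}$, which suffices if $|y_j-y_k|\ge r_{jk}/10$. It is also at most $C(\sqrt{n\cX}+n|\xi|)\le Cn^{3/8}$. This suffices in the remaining case, by proposition~\ref{propGeometry}(iii).
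\end{proof}

The action of a chain is a sum of interactions of at most four bumps, which we estimate all at once. To $i\in\Z/n\Z$ and $\mathbf a=(a_1,a_2,a_3)\in\Z^3$ with $-n/2<a_m\le n/2$ we associate the indices $j=i+a_1$, $k=i+a_2$, $l=k+a_3$ and the variables
\[
\mathbf z=(z_1,z_2,z_3)=(y_j-y_i,\;y_k-y_i,\;y_l-y_k),\qquad\mathbf t=(t_i,t_j,t_k,t_l).
\]
When $a_m=0$, it is understood that $z_m=0$ and that the two corresponding directions coincide.

An \emph{interaction of size $\delta$} is a family $(T_{\mathbf a})_{\mathbf a\in\Z^3}$ of $C^2$ functions of $(\mathbf z,\mathbf t)$, independent of $n$ and invariant under simultaneous rotation of all the variables, such that
\begin{equation}\label{eqSize}
|\partial_{\mathbf z}^\beta\partial_{\mathbf t}^{\beta'}T_{\mathbf a}|\le\delta\prod_{m=1}^3\jp{z_m}^{-\mu-|\beta_m|}\qquad\text{for }|\beta|+|\beta'|\le2
\end{equation}
in the region where $|z_m|\ge0.98\min(|a_m|,2)$ for $m=1,2,3$. Its \emph{total} is $\Sigma(y)=\sum_i\sum_{\mathbf a}T_{\mathbf a}(\mathbf z,\mathbf t)$. For $t\in S^2$, we write $T_{\mathbf a}[\lambda]$ for the value at $z_m=\lambda a_mt$ and $\mathbf t=(t,t,t,t)$; it does not depend on $t$. We set
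\[
\bar\Sigma=\sum_{\mathbf a\in\Z^3}T_{\mathbf a}[1],\qquad
\Pi_\Sigma=\sum_{\mathbf a\in\Z^3}\frac{d}{d\lambda}T_{\mathbf a}[\lambda]\Big|_{\lambda=1}.
\]
Both series converge, and their sums are $O(\delta)$.

\begin{proposition}\label{propCluster}
For an interaction of size $\delta$ and an admissible polygon,
\[
\Bigl|\Sigma-n\bar\Sigma-\Pi_\Sigma\sum_es_e\Bigr|+\Bigl|\dot\Sigma-\Pi_\Sigma\sum_e\dot s_e\Bigr|\le C\delta\cX .
\]
\end{proposition}

\begin{proof}
Put $\Theta=\Theta_{ij}+\Theta_{ik}+\Theta_{kl}$ and $w=w_{ij}w_{ik}w_{kl}$. By proposition~\ref{propGeometry}(ii),
\begin{equation}\label{eqSum}
\sum_{i,\mathbf a}w\,\Theta^2\le C\cX .
\end{equation}
Consider the straight configuration $z_m=a_mt_i$, $\mathbf t=(t_i,t_i,t_i,t_i)$. It is fixed by the rotations about $t_i$. Hence at this configuration $\nabla_{\mathbf t}T_{\mathbf a}=0$ and $\nabla_{z_m}T_{\mathbf a}=\tau_{\mathbf a,m}t_i$ for some numbers $\tau_{\mathbf a,m}$. Let $E_1=[i,j]$, $E_2=[i,k]$ and $E_3=[k,l]$. We claim that
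\begin{align}
T_{\mathbf a}(\mathbf z,\mathbf t)&=T_{\mathbf a}[1]+\sum_m\operatorname{sgn}(a_m)\tau_{\mathbf a,m}\sum_{e\in E_m}s_e+O(\delta w\Theta^2),\label{eqT1}\\
\dot T_{\mathbf a}(\mathbf z,\mathbf t)&=\sum_m\operatorname{sgn}(a_m)\tau_{\mathbf a,m}\sum_{e\in E_m}\dot s_e+O(\delta w\Theta^2).\label{eqT2}
\end{align}
By rotation invariance, $\dot T_{\mathbf a}$ may be computed after subtracting from all the velocities the rotation with angular velocity $\omega_i$. By proposition~\ref{propField}, the resulting relative velocities are $O(\Theta|z_m|)$ for $z_m$ and $O(\Theta)$ for $\mathbf t$.

Let $c_0$ be a small absolute constant. If $\Theta>c_0$, every term in \eqref{eqT1} and \eqref{eqT2} is $O(\delta w)$, and there is nothing more to prove.

If $\Theta\le c_0$, then $|z_m-a_mt_i|\le C|a_m|\Theta\le|a_m|/100$ by \eqref{eqChord}. So \eqref{eqSize} holds along the segments and geodesics that join $(\mathbf z,\mathbf t)$ to the straight configuration. Since $t_i\cdot t_e=1-|t_e-t_i|^2/2$, we have
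\[
t_i\cdot(z_m-a_mt_i)=\operatorname{sgn}(a_m)\sum_{e\in E_m}s_e+O(|a_m|\Theta^2),
\]
and \eqref{eqT1} follows from Taylor's formula. Next, $t_i\cdot((\omega_e-\omega_i)\times t_e)=O(|t_e-t_i|^2)$. By \eqref{eqRelative}, the component along $t_i$ of the relative velocity of $z_m$ is therefore $\operatorname{sgn}(a_m)\sum_{E_m}\dot s_e+O(|a_m|\Theta^2)$. Replacing the gradient of $T_{\mathbf a}$ by its value at the straight configuration changes $\dot T_{\mathbf a}$ by $O(\delta w\Theta^2)$. This gives \eqref{eqT2}.

We now sum over $i$ and $\mathbf a$. As $i$ varies, each edge belongs exactly $|a_m|$ times to $E_m$. The triples $\mathbf a$ outside the range of summation contribute $O(\delta n^{1-\mu})$ to $\bar\Sigma$ and to $\Pi_\Sigma$, and hence $O(\delta n^{2-\mu})$ to the final estimate. We conclude by \eqref{eqSum}.
\end{proof}

\section{Action of a closed chain}\label{secAction}

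To an admissible polygon we associate the points $x_j=d\,y_j$ and the functions
\[
U_j=(-1)^jU(\cdot-x_j;t_j),\qquad v=\sum_jU_j,\qquad Q_j=Q(\cdot-x_j).
\]
We let $\bar P_j=\bar P(\cdot-x_j;t_j)$, so that $-\Delta U_j+U_j=U_j^3+\bar P_jU_j$. The unit of energy is
\[
b=A_\alpha d^{-\mu}\Bigl(\int U^2\Bigr)^2,\qquad c\,\alpha d^{-3}\le b\le C\alpha d^{-3}.
\]

\begin{proposition}\label{propAction}
There exist $d\in[d_0-\Lambda,d_0+\Lambda]$, $c_*>0$ and $\kappa\in[c,C]$, depending only on $\alpha$, such that every admissible polygon satisfies
\begin{gather*}
\Bigl|\frac{\cA(v)-nc_*}{b}-\frac\kappa2S+\frac14\cE\Bigr|\le\frac Cd\cX+Cn^{2-\mu},\\
b^{-1}\langle\cA'(v),\dot v\rangle\ge c\sqrt d\,S-C\cX .
\end{gather*}
\end{proposition}

\begin{proof}
Let $\sigma=\sum_{k\ne l}U_kU_l$. Using the equation of $U_j$ and expanding $v^2=\sum U_i^2+\sigma$, we find
\begin{align*}
\cA(v)={}&n\cA(U)-\frac12\sum_{i\ne j}\int U_i^3U_j-\frac14\sum_{i\ne j}\int(J*U_i^2)U_j^2\\
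&+\frac12\sum_{i\ne j}\int\bar P_iU_iU_j+\frac14\sum_{i\ne j}\int U_i^2U_j^2-\frac12\sum_i\sum_{j,k\ne i}\int U_i^2U_jU_k\\
&-\frac12\sum_i\int(J*U_i^2)\,\sigma-\frac14\int(\sigma+J*\sigma)\,\sigma .
\end{align*}
Each term in the last two lines contains a product of two distinct bumps. It also contains a second small factor, namely $\bar P_i$, $J$, or another such product. A derivative with respect to $\mathbf z$ costs a factor $d$. By \eqref{eqJ1}, \eqref{eqPair}, \eqref{eqSmall} and proposition~\ref{propChain}, these sums are therefore totals of interactions of size $C\alpha^{1.5}$.

The same holds for the error made by replacing $\int U_i^3U_j$ with $(-1)^{i+j}G(|x_i-x_j|)$. It also holds for the sum of the latter terms over $r_{ij}\ge2$, since there $|z_1|\ge1.96$. Finally, by \eqref{eqJ2}, the difference $\int(J*U_i^2)U_j^2-b|y_i-y_j|^{-\mu}$ is an interaction of size $Cb/d$. Thus
\begin{equation}\label{eqExpansion}
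\cA(v)=n\cA(U)+\sum_eG(d+ds_e)-\frac b4\sum_{i\ne j}|y_i-y_j|^{-\mu}+\Sigma,
\end{equation}
where $\Sigma$ is the total of an interaction of size $Cb/d$.

Let $\zeta=\sum_{r\ge1}r^{-\mu}$ and
\[
\Pi(d)=d\,G'(d)+\frac\mu2\zeta b+\Pi_\Sigma .
\]
This function is continuous by proposition~\ref{propChain} and dominated convergence. By \eqref{eqG}, there is an absolute constant $g_1>0$ such that
\[
e^{d_0}\Pi(d_0+\lambda)\to g_1-g_0e^{-\lambda}\quad\text{as }\alpha\to0,
\]
locally uniformly in $\lambda$. We fix $\Lambda>|\log(g_0/g_1)|$ and choose $d$ such that $\Pi(d)=0$. We then set
\[
\kappa=\frac{d\,G''(d)}b,\qquad c_*=\cA(U)+G(d)-\frac b2\zeta+\bar\Sigma .
\]
By \eqref{eqG}, $c\le\kappa\le C$. Also $c_*\to\frac14\int Q^4>0$ as $\alpha\to0$.

Since $\max_e d|s_e|\to0$ as $n\to\infty$, Taylor's formula gives, for large $n$,
\begin{align*}
\sum_eG(d+ds_e)&=nG(d)+d\,G'(d)\sum_es_e+\frac{b\kappa}2S+O(bS/d),\\
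\sum_{i\ne j}|y_i-y_j|^{-\mu}&=\cE+\sum_{i\ne j}L_{ij}^{-\mu}=\cE+2\zeta n-2\mu\zeta\sum_es_e+O(S/d+n^{2-\mu}).
\end{align*}
We insert these formulas in \eqref{eqExpansion} and apply proposition~\ref{propCluster} to $\Sigma$. The terms linear in $s$ add up to $\Pi(d)\sum s_e=0$, and the first estimate follows.

For the second estimate, the derivative of $\sum G(d+ds_e)$ is at least $d\,G'(d)\sum\dot s_e+\frac12\sqrt d\,b\kappa S$. We apply proposition~\ref{propCluster} to $\Sigma$ and to the interaction $-\frac b4|z_1|^{-\mu}$, which has size $Cb$. The terms linear in $\dot s$ add up to $\Pi(d)\sum\dot s_e=0$.
\end{proof}

The spacing $d$ is now fixed. We also fix $Z(x)=z(|x|)\,x$, smooth and supported in the unit ball, with $z\ge0$ and $z\not\equiv0$. The matrix $\int Z\otimes\nabla Q$ is a nonzero multiple of the identity. We put $Z_j=Z(\cdot-x_j)$.

\begin{proposition}\label{propResidual}
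For every admissible polygon, the function $R=\cA'(v)$ satisfies
\[
\|R\|_{L^2}^2+\sum_j\Bigl|\int vZ_j\Bigr|^2\le C\alpha^{1.7}\cX .
\]
\end{proposition}

\begin{proof}
By \eqref{eqSplit}, $R=\sum_iU_i(\bar P_i-P_i)$. Fix $x-x_i$, and consider a term of $U_iP_i$ in \eqref{eqP} as a function of $(\mathbf z,\mathbf t)$, with $a_1=0$. By \eqref{eqJ1}, \eqref{eqPair} and \eqref{eqSmall}, it satisfies the bounds \eqref{eqSize} with $\delta=C\alpha^{0.85}e^{-|x-x_i|/2}$. The corresponding term of $U_i\bar P_i$ is its value at the straight configuration.

As in the proof of proposition~\ref{propCluster}, we use the mean value theorem if $\Theta\le c_0$, and we bound the two terms separately otherwise. Adding the terms of $\bar P_i$ that have no counterpart in $P_i$, we get
\[
|U_i(\bar P_i-P_i)|(x)\le C\alpha^{0.85}e^{-|x-x_i|/2}\varpi_i,\qquad
\varpi_i=n^{1-\mu}+\sum_{k,l}w_{ik}w_{kl}(\Theta_{ik}+\Theta_{kl}).
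\]
By the Cauchy--Schwarz inequality and proposition~\ref{propGeometry}(ii), $\sum\varpi_i^2\le C\cX$. Since the points $x_i$ are separated, the bound on $R$ follows.

The straight chain through $x_j$ with direction $t_j$ is even about $x_j$, so it is orthogonal to $Z_j$. The same comparison then gives $|\int vZ_j|\le C\alpha^{0.85}\varpi_j$.
\end{proof}

\section{Reduction to polygons}\label{secReduction}

\begin{proposition}\label{propReduction}
For every admissible polygon there exist $u=v+\phi\in H^2(\R^3)$ and $\lambda_j\in\R^3$ such that
\begin{equation}\label{eqReduced}
\cA'(u)=\sum_j\lambda_j\cdot Z_j,\qquad\int uZ_j=0\quad\text{for all }j,
\end{equation}
and
\[
\|\phi\|^2+\sum_j|\lambda_j|^2\le C\alpha^{1.7}\cX .
\]
Moreover $\|\phi\|_{L^\infty}\to0$ as $n\to\infty$, uniformly over the admissible polygons. The function $\cF(y)=\cA(u)$ is of class $C^2$ and invariant under translations. If $y$ is a critical point of $\cF$, then $u$ solves \eqref{C}.
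\end{proposition}

\begin{proof}
Let $\mathcal L=-\Delta+1-3\sum Q_j^2$. We first show that the map
\begin{equation}\label{eqLinear}
(\phi,\lambda)\mapsto(f,g)=\Bigl(\mathcal L\phi-\sum\lambda_j\cdot Z_j,\ \bigl({\textstyle\int}\phi Z_j\bigr)_j\Bigr)
\end{equation}
is an isomorphism from $H^1\times\ell^2$ to $H^{-1}\times\ell^2$, whose inverse has norm at most $C$. For a single bump this follows from the nondegeneracy of $Q$.

In general, take cutoffs $\chi_j$ supported in $B(x_j,d/3)$ and equal to $1$ in $B(x_j,d/4)$, with first and second derivatives $O(1/d)$. The estimate for one bump, applied to $\chi_j\phi$, gives
\[
\|\chi_j\phi\|+|\lambda_j|\le C\bigl(\|\chi_jf\|_{H^{-1}}+|g_j|+d^{-1}\|\phi\|_{H^1(B(x_j,d/3))}\bigr).
\]
The invertibility of $1-\Delta$ gives $\|(1-\sum\chi_j)\phi\|\le C(\|f\|_{H^{-1}}+d^{-1}\|\phi\|)$. We sum the squares, using that the balls are disjoint, and absorb the terms containing $d^{-1}$. This yields the desired bound. As \eqref{eqLinear} is a Fredholm operator of index zero, it is invertible.

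Next, $\sum_j\jp{x-x_j}^{-\mu}\le C$ for all $x$. Indeed, if $x_k$ is the vertex nearest to $x$, then $|x-x_j|\ge|x_j-x_k|/2$, and proposition~\ref{propGeometry}(ii) applies. Hence, uniformly in $\R^3$,
\[
\Bigl|v^2-\sum Q_j^2\Bigr|+|J*v^2|\le C\alpha^{0.9},\qquad I_\alpha*v^2\le C .
\]
We also have $|\int(J*(v\phi))v\psi|\le C\alpha\|\phi\|\|\psi\|$. To see this, note that the first two terms of \eqref{eqJsplit} define an operator of norm $O(\alpha)$ from $H^1$ to $L^2$. For the third term, whose kernel $k$ is positive and satisfies $k*v^2\le C\alpha$, we use
\[
\iint k(x-x')|v\phi|(x)|v\psi|(x')\le\Bigl(\int(k*v^2)\phi^2\Bigr)^{1/2}\Bigl(\int(k*v^2)\psi^2\Bigr)^{1/2}.
\]
Thus $\cA''(v)-\mathcal L$ has norm at most $C\alpha^{0.9}$ from $H^1$ to $H^{-1}$.

The same inequality with $k=I_\alpha$ gives $\int(I_\alpha*|v\phi|)|v\phi|\le C\|\phi\|^2$. The symbol of $I_\alpha$ is at most the sum of $1$ and the symbol of $I_1$, so $\int(I_\alpha*\phi^2)\phi^2\le C\|\phi\|^4$. By positive definiteness of $I_\alpha$, the third and fourth derivatives of $\cA$ at $v$ are therefore bounded by $C$. In view of proposition~\ref{propResidual}, the contraction principle gives a solution of \eqref{eqReduced} with the stated bound. It is unique in a ball of fixed radius, and it is of class $C^2$ in $y$ by the implicit function theorem.

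We have $|I_\alpha*(v\phi)|^2\le C\,I_\alpha*\phi^2$. By the Hardy--Littlewood--Sobolev inequality, $I_\alpha*\phi^2$ is bounded in $L^2\cap L^3$ by $C_\alpha\|\phi\|^2$. The equation then gives $\|(1-\Delta)\phi\|_{L^2}\le C_\alpha\sqrt{\cX}$. So $\phi\in H^2$ and $\|\phi\|_{L^\infty}\to0$.

Finally, differentiating the constraints in \eqref{eqReduced}, we see that along any variation $x_j'$ of the vertices the derivative of $\cF$ is
\begin{equation}\label{eqDF}
-\sum_j\lambda_j\cdot\int(x_j'\cdot\nabla u)\,Z_j .
\end{equation}
The matrices $\int Z_j\otimes\nabla u$ are close to $\pm\int Z\otimes\nabla Q$, hence invertible. At a critical point all the $\lambda_j$ therefore vanish.
\end{proof}

\begin{proposition}\label{propReducedAction}
For every admissible polygon,
\[
|\cF-\cA(v)|+|\dot\cF-\langle\cA'(v),\dot v\rangle|\le C\alpha^{1.2}\cX .
\]
\end{proposition}

\begin{proof}
The first term is at most $\|R\|_{L^2}\|\phi\|+C\|\phi\|^2\le C\alpha^{1.7}\cX$. To estimate the second one, we realise the variation $\dot y$ as a deformation of space.

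The velocity field of the $j$th bump is the rigid motion $Y_j(x)=d\,\dot y_j+\omega_j\times(x-x_j)$, so that $\dot v=-\sum Y_j\cdot\nabla U_j$. By proposition~\ref{propField},
\begin{equation}\label{eqYjk}
|Y_k-Y_j|(x)\le C\Theta_{jk}(|x_k-x_j|+|x-x_k|),\qquad|D(Y_k-Y_j)|\le C\Theta_{jk}.
\end{equation}
We glue these fields by a partition of unity of Whitney type. Let $\varrho(x)=\frac1{10}\min_j|x-x_j|$. Let $\psi_j(x)$ be the average of the indicator function of the Voronoi cell of $x_j$ against a standard mollifier centred at $x$ and of radius $\varrho(x)$. Then $\sum\psi_j=1$ and $\sum|\nabla\psi_j|\le C/\varrho$. Moreover $\psi_j(x)=0$ if $|x-x_j|>12\varrho(x)$, and hence $\psi_j=1$ in $B(x_j,0.4d)$. Put
\[
Y=\sum_j\psi_jY_j,\qquad\theta_j^2=\sum_kw_{jk}\Theta_{jk}^2 .
\]
We have $\sum\theta_j^2\le C\cX$ and $\Theta_{jk}\le\theta_j|y_j-y_k|^{3/2}$. Writing $Y-Y_j=\sum_k\psi_k(Y_k-Y_j)$ and using \eqref{eqYjk}, we obtain for every $j$
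\begin{equation}\label{eqY}
|D(Y-Y_j)|(x)\le C\theta_j\jp{x-x_j}^3,\qquad Y=Y_j\ \text{ in }B(x_j,0.4d).
\end{equation}
Taking for $x_j$ the vertex nearest to $x$, the same computation gives $|DY|\le C$.

For $f\in H^1(\R^3)$, the derivative of the action along the deformation $Y$ is
\begin{multline*}
\cV(f)=\int\tfrac12(|\nabla f|^2+f^2)\Div Y-\nabla f\cdot DY\,\nabla f\\
-\frac14\iint I_\alpha(x-x')f(x)^2f(x')^2q(x,x')\,dx\,dx',
\end{multline*}
where
\[
q(x,x')=\Div Y(x)+\Div Y(x')-\mu\frac{(Y(x)-Y(x'))\cdot(x-x')}{|x-x'|^2}.
\]
For $f=u$ and $f=v$ we have $\cV(f)=-\int\cA'(f)\,Y\cdot\nabla f$. This is the usual formula for inner variations, applied to $\chi(\cdot/r)Y$ with a cutoff $\chi$ and $r\to\infty$. Note that $\cV$ involves only $q$ and the symmetric part $D^sY$ of $DY$. Neither changes when a rigid motion is subtracted from $Y$.

Since $Z$ is equivariant under rotations and $\int uZ_j=0$, we have
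\[
\int\bigl((\omega_j\times(x-x_j))\cdot\nabla u\bigr)Z_j=0 .
\]
Together with \eqref{eqDF}, this shows that $\dot\cF=\cV(u)$. On the other hand,
\[
\langle\cA'(v),\dot v\rangle-\cV(v)=\int R\sum_j(Y-Y_j)\cdot\nabla U_j .
\]
By \eqref{eqY}, the sum has $L^2$ norm at most $C\alpha^{0.35}\sqrt\cX$. So the right-hand side is $O(\alpha^{1.2}\cX)$, and it remains to compare $\cV(u)$ with $\cV(v)$.

As $DY$ and $q$ are bounded, the terms of $\cV(v+\phi)-\cV(v)$ of degree at least two in $\phi$ are $O(\|\phi\|^2)$. By the Cauchy--Schwarz inequality and the bound $I_\alpha*v^2\le C$, the linear terms are at most $C\|\phi\|\sqrt{N}$, where
\[
N=\int(v^2+|\nabla v|^2)|D^sY|^2+\iint I_\alpha(x-x')v(x)^2v(x')^2q(x,x')^2\,dx\,dx' .
\]
It thus suffices to prove that $N\le C\alpha^{0.7}\cX$.

We use $v^2+|\nabla v|^2\le C\sum_je^{-1.9|x-x_j|}$. By \eqref{eqY}, the first integral in $N$ and the part $|x-x'|<1$ of the second one are bounded by
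\[
C\sum_j\theta_j^2\int_{|x|\ge0.4d-1}e^{-1.9|x|}\jp x^6\,dx\le C\alpha^{0.7}\cX .
\]
For the remaining part, fix $j,k$ and let $h=|x-x_j|+|x'-x_k|$. We have
\[
|q(x,x')|\le C(\theta_j+\theta_k+\Theta_{jk})\jp h^3 .
\]
Indeed, if $|x-x'|\le2h$, the segment $[x,x']$ lies in $\bar B(x_j,3h)$ and \eqref{eqY} applies. Otherwise $h+|x_j-x_k|\le2|x-x'|$, and we estimate $(Y-Y_j)(x)$, $(Y-Y_k)(x')$ and $(Y_k-Y_j)(x')$ by \eqref{eqY} and \eqref{eqYjk}. Since $I_\alpha(z)\le C\alpha\jp z^{-\mu}$ for $|z|\ge1$, the part $|x-x'|\ge1$ is at most
\[
C\alpha\sum_{j,k}w_{jk}(\theta_j^2+\theta_k^2+\Theta_{jk}^2)\le C\alpha\cX .\qedhere
\]
\end{proof}

\section{Proof of the main theorems}\label{secProof}

We say that a smooth curve $\gamma:\R/\Z\to\R^3$, parametrised by arc length, is \emph{$\tau$-regular} if $|\gamma''|\le1/\tau$ and $|\gamma(s)-\gamma(s')|\ge\tau\dist(s,s')$ for all $s,s'$. Every tame knot type has a $\tau$-regular representative for some $\tau\in(0,1)$.

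\begin{proof}[Proof of theorem~\ref{thmKnot}]
We prove the conclusion whenever $n\ge n_0(\alpha,\varepsilon)$ is even and $K$ has a $\tau$-regular representative $\gamma$ with $\tau\ge n^{-1/100}$. We shall isolate a compact set of polygons of type $K$, place a ball of polygons in it, and show that this ball cannot be pushed out of the set.

Let $\cG=(\cF-nc_*)/b$. Since $\alpha^{1.2}\le Cb/d$, propositions~\ref{propAction} and~\ref{propReducedAction} give
\begin{equation}\label{eqFinal}
\Bigl|\cG-\frac\kappa2S+\frac14\cE\Bigr|\le\frac Cd\cX+Cn^{2-\mu},\qquad
\dot\cG\ge c\sqrt d\,S-C\cX .
\end{equation}
Put $\eta=n^{-5/6}$, so that $n^{2-\mu}=o(\eta)$ as $n\to\infty$. Let $B$ be the set of admissible polygons of knot type $K$ such that
\[
\sum_jy_j=0,\qquad S\le4\eta,\qquad\cG\ge-\eta .
\]

\begin{claim}\label{claimCompact}
The set $B$ is compact and $\cX\le C\eta$ on $B$. At the points of $B$ where $S\ge\eta/2$, we have $\dot\cG>0$ and $\dot S>0$.
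\end{claim}

\begin{proof}[Proof of the claim]
For large $d$, the first inequality in \eqref{eqFinal} gives $\cX\le C\eta$ on $B$. Since $C\eta<n^{-3/4}/2$, the set $B$ stays away from the boundary of the admissible set. It is bounded and the knot type is locally constant, so it is compact. If $S\ge\eta/2$, then $\dot\cG\ge(c\sqrt d/2-C)\eta$, which is positive when $\alpha$ is small. Also $\dot S=2\sqrt d\,S$.
\end{proof}

Let $D=\{\varsigma\in\R^n:d|\varsigma|^2\le2\eta\}$.

\begin{claim}\label{claimBall}
There is a continuous map $\varsigma\mapsto y(\varsigma)$ from $D$ to $B$ whose strains satisfy $\sqrt d\,|s(\varsigma)-\varsigma|\le\sqrt\eta/10$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $\ell=n+\sum_e\varsigma_e$, and define, up to the translation that ensures $\sum y_j=0$,
\[
y_j=\ell\,\gamma\Bigl(\frac1\ell\sum_{0\le e<j}(1+\varsigma_e)\Bigr).
\]
On the curve $\ell\gamma$, an arc of length $r$ exceeds its chord by at most $Cr^3/(\tau n)^2$. Hence $|s_e-\varsigma_e|\le C(\tau n)^{-2}$, which gives the bound on the strains. Moreover $|y_j-y_k|\ge c\tau r_{jk}$, so
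\[
|y_j-y_k|^{-\mu}-L_{jk}^{-\mu}\le\mu|y_j-y_k|^{-\mu-1}(L_{jk}-|y_j-y_k|)\le C\tau^{-6}n^{-2}r_{jk}^{2-\mu}.
\]
Summing, $\cE\le C_\alpha\tau^{-6}n^{2-\mu}\le C_\alpha n^{-0.84}=o(\eta)$. Thus $y(\varsigma)$ is admissible and $S\le3\eta$. By \eqref{eqFinal}, $\cG\ge-\eta$.

The curve $\ell\gamma$ has an embedded tubular neighbourhood of radius $c\tau^2n$. The edges have length about $1$, so the polygon is a section of this neighbourhood and is isotopic to the curve.
\end{proof}

\begin{claim}
The function $\cF$ has a critical point in $B$.
\end{claim}

\begin{proof}[Proof of the claim]
Assume that it has none. Choose a smooth function $\chi:\R\to[0,1]$ that vanishes on $(-\infty,\eta/2]$ and equals $1$ on $[\eta,\infty)$. Consider the locally Lipschitz vector field
\[
\Xi=\chi(S)\,\dot y+(1-\chi(S))\nabla\cG .
\]
It preserves the condition $\sum y_j=0$. By claim~\ref{claimCompact}, the derivative of $\cG$ along $\Xi$ is bounded below on $B$ by a positive number, and $S$ increases strictly wherever $S\ge\eta$.

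A trajectory starting in $B$ therefore remains in $B$ until it reaches the level $S=4\eta$. It does so in finite time and transversally, so the arrival point depends continuously on the initial point. Let $\Phi(\varsigma)\in\R^n\setminus\{0\}$ be the vector of strains at the arrival point of the trajectory issued from $y(\varsigma)$.

If $\varsigma\in\partial D$, then $S>\eta$ along the whole trajectory, so $\Phi(\varsigma)$ is a positive multiple of $s(\varsigma)$. By claim~\ref{claimBall}, $\Phi(\varsigma)\cdot\varsigma>0$ on $\partial D$. By Brouwer's theorem $\Phi$ vanishes somewhere in $D$, which is a contradiction.
\end{proof}

By proposition~\ref{propReduction}, the function $u$ associated with this critical point solves \eqref{C}. It differs from $\sum(-1)^jQ_j$ by at most $C\alpha^{0.9}+\|\phi\|_{L^\infty}$. By \eqref{eqFinal}, $|\cA(u)-nc_*|\le Cb\eta$. The assertions on the distances follow from $d\,s_e^2\le4\eta$ and proposition~\ref{propGeometry}(i).
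\end{proof}

\begin{proof}[Proof of theorem~\ref{thmAsym}]
We fix $\varepsilon$ small in theorem~\ref{thmKnot}, and first show that the solution determines the polygon. Let $u$ and $\tilde u$ be two of the solutions constructed above, with vertices $x_j$ and $\tilde x_k$. Assume that $u=\pm\tilde u\circ g$ for an isometry $g$.

Since $|\tilde u(g(x_j))|=|u(x_j)|$ is close to $\max Q$, the point $g(x_j)$ is close to some vertex $\tilde x_k$. By \eqref{eqReduced} and the equivariance of $Z$, the map
\[
p\mapsto\int\tilde u\,Z(\cdot-p)
\]
vanishes at both $g(x_j)$ and $\tilde x_k$. Near $\tilde x_k$ its derivative is close to a fixed nonzero multiple of the identity, so it is injective there. Hence $g(x_j)=\tilde x_k$. Two vertices are consecutive exactly when their distance is less than $1.5d$. Applying the same argument to $g^{-1}$, we conclude that $g$ maps the first polygon onto the second.

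Now take for $K$ the knot $9_{32}$. This knot has no symmetry: it is not amphichiral, it is not invertible, and it has no cyclic period \cite{KodamaSakuma,HenryWeeks}. Suppose that $u\circ g=\pm u$ and $g\ne\mathrm{id}$. Then $g$ permutes the vertices and fixes their barycentre. It has finite order, since the polygon is not planar.

If $g$ reverses the orientation of $\R^3$, then $K$ is amphichiral. Otherwise $g$ is a rotation. If its axis misses the polygon, then $K$ has a cyclic period. If its axis meets the polygon, then $g$ acts on the polygon nontrivially and with a fixed point. It then reverses the orientation of the polygon, so $K$ is invertible. Each case is a contradiction. Finally, solutions with different values of $n$ are not congruent.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmCount}]
The number of two-bridge knot types with crossing number $m$ grows exponentially with $m$, even when mirror images are identified \cite{ErnstSumners}. Each of them is the plat closure of a braid with four strands and $m$ crossings. It can thus be assembled from $m+2$ smooth blocks taken from a fixed finite list. After rescaling to unit length, this gives a $(c/m)$-regular representative.

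Given $E$, let $n$ be the largest even integer with $nc_*+1\le E$, and let $m=\lfloor cn^{1/100}\rfloor$. The proof of theorem~\ref{thmKnot} gives a solution with action at most $E$ for each of these knot types. By the first part of the proof of theorem~\ref{thmAsym}, these solutions are pairwise noncongruent.
\end{proof}

\end{document}
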